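\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{{(n)}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

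\begin{document}

\title{Finite K-type in Deligne categories via the characteristic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Utiralova constructed Harish-Chandra bimodules of finite $K$-type in the Deligne
categories $\Rep(G_t)$ as ultraproducts of finite dimensional bimodules. We give a
short proof of her theorem, with its multiplicity formula, for $G=GL$, $O$ and $Sp$.
Finiteness of the $K$-type, finite generation and simplicity all come from one lemma
of classical invariant theory and require no computation of multiplicities.

The same argument determines exactly which sequences of highest weights give a nonzero
bimodule of finite $K$-type. In particular, it proves her conjecture on bipartitions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the main theorem of Utiralova's paper \cite{U2}, which
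interpolates to complex rank the bimodules of linear maps between two simple finite
dimensional modules. We deduce it from the polynomial equation satisfied by the matrix
of generators of a classical Lie algebra in a simple module.

\subsection{Deligne categories}
The tensor categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(Sp_t)$ go back to Deligne
and Milne \cite{DM,D}. They behave like the representation categories of the classical
groups, except that the dimension $t$ of the defining object is a complex number. For
transcendental $t$, which is the setting of \cite{U2} and of this note, they can be
realized inside an ultraproduct of the classical categories. Hence a classical
construction passes to $\Rep(G_t)$ once it obeys bounds that do not depend on the rank.

\subsection{Harish-Chandra bimodules}
Harish-Chandra bimodules in $\Rep(G_t)$ were introduced by Etingof \cite{E} and studied
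in \cite{U1,U2}. In contrast with the classical case, a simple object may occur in such
a bimodule infinitely many times. When this never happens, the bimodule is said to have
finite $K$-type.

In \cite{U2} one takes partitions $\la^\nn$ with a fixed number of long rows and long
columns, and partitions $\mu^\nn$ that differ from them in a fixed way. The main
theorem says that the bimodules $\Hom_\ck(L(\mu^\nn),L(\la^\nn))$ have as their limit a
Harish-Chandra bimodule $\uHom(\mu,\la)$ of finite $K$-type, and gives its
multiplicities. It also says that $\uHom(\la,\la)$ is a quotient of the enveloping
algebra. These are Theorems 4.14 and 4.16 of \cite{U2} for $GL$. The groups $O$ and
$Sp$ are treated in Theorem 8.2 and Corollary 8.3 of its appendix, written with Hu.
(Numbers refer to the arXiv version.) We prove all of this as Theorem~\ref{tfamily}.

The proof in \cite{U2}, the only earlier one we know, first computes every
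multiplicity and then compares ultraproducts taken along two filtrations. Here the
existence and structure of the bimodule are obtained directly, for the three series of
groups at once. The only data used are the number of distinct coordinates of $\mu^\nn$
and the distance from $\mu^\nn$ to $\la^\nn$. Boundedness of these two numbers is also
necessary (Theorem~\ref{tmain}), and Conjecture 4.19 of \cite{U2} is a special case.
The multiplicities are a separate short calculation.

\subsection{The characteristic identity}
Let $L$ be a simple module, let $V$ be the defining representation, and suppose that
$V\otimes L$ has $m$ simple summands. Then the matrix of generators of $\g$ satisfies
an equation of degree $m$ on $L$. So $\gr\End_\ck(L)$ is generated by the entries of a
matrix $A$ with $A^m=0$ and $\tr A^j=0$ for $j\ge1$. By invariant theory, every
covariant of $A$ is built from powers of $A$ and their traces. Only boundedly many
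covariants of a given type survive, and they have bounded degree. The first bound gives
finite $K$-type. The second gives finite generation and simplicity.

These ingredients are not new. The equation is the characteristic identity of Bracken
and Green \cite{BrG,Gr}; see also \cite{OCC}. The description of covariants is due to
Weyl and Procesi \cite{P}. The closest relative of our Lemma~\ref{lkey} is the easy
half of the basis theorem for cyclotomic oriented Brauer categories of Brundan, Comes,
Nash and Reynolds \cite{BCNR}: diagrams with fewer than $m$ dots on each strand span.
See \cite{RS} for the unoriented version. What we add is the application to \cite{U2}.
In the calculation of multiplicities we give a short inductive proof of a formula of
Brylinski \cite{B}, and then cut Young diagrams as in \cite[Proposition 4.10]{U2}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{sdef} recalls the definitions.
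\item Section~\ref{sbounds} proves the two lemmas in finite rank that we need.
\item Section~\ref{smain} constructs $\uHom(\mu,\la)$ and finds its multiplicities.
\item Section~\ref{sspher} recovers the non-simple central quotients $U_\chi$ found in
\cite{U2}.
\end{itemize}
No result of \cite{U2} is used. We do not revisit its explicit formulas for central
characters or its categorical actions.

\section{Main definitions}\label{sdef}

Let $\ck=\overline{\mathbb Q}$, and let $G_n$ be $GL_n$, $O_{2n+1}$ or $Sp_{2n}$ over
$\ck$, with Lie algebra $\g_n$ and defining representation $V$. A \emph{word of length
$w$} is a tensor product of $w$ factors, each equal to $V$ or $V^*$.

A \emph{dominant weight} is a non-increasing vector $\la\in\Z^n$, with non-negative
coordinates in the cases $O$ and $Sp$. We write $L(\la)$ for the simple $G_n$-module of
highest weight $\la$, on which $-1\in O_{2n+1}$ acts by $(-1)^{\sum\la_i}$. It remains
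simple over $\g_n$. A partition is viewed as a weight by appending zeros. For $GL_n$, a
pair of partitions $(\nu,\bar\nu)$ with $\ell(\nu)+\ell(\bar\nu)\le n$ stands for the
weight $(\nu_1,\nu_2,\dots,0,\dots,-\bar\nu_2,-\bar\nu_1)$.

\subsection{The ultraproduct construction}
Fix a nonprincipal ultrafilter $\cf$ on $\mathbb N$. A statement holds \emph{for almost
all $n$} if it holds on a set in $\cf$. The words ``bounded'' and ``tends to infinity''
are understood in this sense, so a bounded sequence of non-negative integers is
constant for almost all $n$. An ultraproduct of finite dimensional spaces is finite
dimensional exactly when their dimensions are bounded, and its dimension is then this
constant.

Fix an isomorphism $\prod_\cf\ck\simeq\C$ and let $t$ be the image of the sequence
$\dim V$. Any transcendental number can be obtained in this way. Let $\cc_t=\Rep(G_t)$.
We use the following standard description \cite{D,H,E}. The category $\cc_t$ is
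semisimple, and each of its objects is a direct summand of a finite sum of words. An
object $X$ is represented by a sequence of $G_n$-modules $X_n$, which for almost all
$n$ are summands of the same sum of words, and
\[
\Hom(X,Y)=\prod\nolimits_\cf\Hom_{G_n}(X_n,Y_n).
\]
Tensor products and duals are taken termwise. The simple objects are
$V_{(\nu,\bar\nu)}=\prod_\cf L(\nu,\bar\nu)$ for $GL$, and $V_\nu=\prod_\cf L(\nu)$ for
$O$ and $Sp$.

Any sequence $M_n$ of finite dimensional $G_n$-modules defines an object
$M\in\Ind\cc_t$ by the rule
\begin{equation}\label{eqrep}
\Hom(X,M)=\prod\nolimits_\cf\Hom_{G_n}(X_n,M_n),\qquad X\in\cc_t .
\end{equation}
Explicitly, $M$ is the direct sum over simple $X$ of $X$ tensored with the right-hand
side. If each multiplicity in $M_n$ is bounded, then $M$ is the union of the
ultraproducts of finite sums of isotypic components of $M_n$. This is the filtered
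ultraproduct used in \cite[Definition 4.15]{U2}.

\subsection{Harish-Chandra bimodules}
Let $U^{\le d}(\g_n)$ be the PBW filtration. Put $\g_t=\prod_\cf\g_n$ and
$U^{\le d}=\prod_\cf U^{\le d}(\g_n)$. These are objects of $\cc_t$, and the enveloping
algebra is $U=U(\g_t)=\bigcup_dU^{\le d}$. Its center $\Hom(\one,U)$ consists of
sequences of central elements of bounded degree. The actions of $\g_n$ on $X_n$ define
the \emph{natural} action of $\g_t$ on every object and ind-object $X$.

\begin{definition}[\cite{E,U2}]
A $U$-bimodule $M\in\Ind\cc_t$ is a \emph{Harish-Chandra bimodule} if it is a quotient
of $U\otimes U^{op}\otimes X$ for some $X\in\cc_t$, the diagonal action of $\g_t$ on it
is the natural one, and the center of $U\otimes U^{op}$ acts through a finite
dimensional quotient. It is \emph{spherical} if it is generated by a copy of $\one$.
An ind-object $M$ has \emph{finite $K$-type} if $\dim\Hom(X,M)<\infty$ for all
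$X\in\cc_t$.
\end{definition}

\begin{definition}
For sequences of dominant weights $\la^\nn$ and $\mu^\nn$, let $\uHom(\mu,\la)$ be the
ind-object attached by \eqref{eqrep} to $M_n=\Hom_\ck(L(\mu^\nn),L(\la^\nn))$.
\end{definition}

The object $M=\uHom(\mu,\la)$ is always a $U$-bimodule. Indeed, a morphism $X\to M$ is
a sequence of maps $X_n\to M_n$. Composing with the two actions of $U^{\le d}(\g_n)$
gives morphisms $U^{\le d}\otimes X\to M$ and $X\otimes U^{\le d}\to M$, naturally in
$X$. The bimodule axioms hold because they hold for each $n$. For the same reason the
diagonal action is the natural one, and the two copies of the center act by characters.
So $M$ is a Harish-Chandra bimodule as soon as it is finitely generated.

\section{Bounds independent of the rank}\label{sbounds}

In this section $n$ is fixed, $G=G_n$ and $\g=\g_n$. For a simple $G$-module $L$ put
\[
m(L)=\dim\End_G(V\otimes L).
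\]

\begin{lemma}\label{lkey}
Let $L$ be simple, let $m=m(L)$, and let $\pi:U(\g)\to\End_\ck(L)$ be the action. For a
word $W$ of length $2r$ we have
\[
\dim\Hom_G(W,\End_\ck(L))\le(2r)!\,m^r,
\]
and every $G$-map $W\to\End_\ck(L)$ lifts along $\pi$ to a $G$-map
$W\to U^{\le r(m-1)}(\g)$. For a word of odd length there are no nonzero $G$-maps.
\end{lemma}

\begin{proof}
By Burnside's theorem $\pi$ is onto. Filter $\End_\ck(L)$ by the images of the
$U^{\le d}(\g)$ and let $R$ be the associated graded algebra. It is a quotient of
$S(\g)$, and $R\simeq\End_\ck(L)$ as a $G$-module. Using the trace form, we regard
$S(\g)$ as the algebra of polynomial functions of a matrix $A\in\g\subset\End_\ck(V)$.
We claim that in $R$
\begin{equation}\label{eqrel}
\tr A^j=0\quad(j\ge1),\qquad\qquad A^m=0 .
\end{equation}
The first relations hold because $R^G$ is spanned by $1$, by Schur's lemma. For the
last one, take dual bases $x_i,x^i$ of $\g$ and put
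$\Omega=\sum x_i\otimes x^i\in\End_\ck(V)\otimes U(\g)$. It acts on $V\otimes L$ as an
element of the $m$-dimensional algebra $\End_G(V\otimes L)$. So $p(\Omega)$ acts by
zero for some monic polynomial $p$ of degree $m$. Thus the entries of the matrix
$p(\Omega)$ lie in $\Ker\pi$, and their symbols in degree $m$ are the entries of $A^m$.

Next, a $G$-map $W\to S^d(\g)$ is an invariant function of $A\in\g$ and of the vectors
or covectors $v_1,v_2,\dots$ in the factors of $W$. It has degree $d$ in $A$ and is
linear in each $v_i$. Polarize it in $A$ and use an equivariant projection
$V\otimes V^*\to\g$ to get an invariant linear form on
$(V\otimes V^*)^{\otimes d}\otimes W$. By the first fundamental theorem of invariant
theory \cite[Chapter 5]{GW}, this form is a linear combination of complete
contractions. Put $A$ back in all $d$ places. Each contraction breaks into cycles and
into paths joining two of the $v_i$, so up to sign it becomes
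\begin{equation}\label{eqcov}
\prod_j\tr A^{b_j}\cdot\prod_{i=1}^r\langle v_{p_i},A^{a_i}v_{q_i}\rangle,
\qquad b_j\ge1,\quad a_i\ge0 .
\end{equation}
Here the pairs $\{p_i,q_i\}$ form a perfect matching of the factors of $W$, so the
length of $W$ must be even. (For $O$ and $Sp$ a path or cycle may pass through $A$
backwards. This only changes the sign, since $A$ is skew-adjoint.)

By complete reducibility, the maps \eqref{eqcov} span $\Hom_G(W,R)$. By \eqref{eqrel},
we need only those with no traces and with all $a_i<m$. There are at most $(2r)!\,m^r$
of them, and their degrees are at most $r(m-1)$. So $W$ has no nonzero $G$-map to a
higher graded piece of $R$. Hence every $G$-map $W\to\End_\ck(L)$ lands in
$\pi(U^{\le r(m-1)}(\g))$, and it lifts by complete reducibility.
\end{proof}

Let $\kappa(\mu)$ be the number of distinct coordinates of a dominant weight $\mu$, and
let $\|\la-\mu\|=\sum_i|\la_i-\mu_i|$.

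\begin{lemma}\label{lpieri}
\textup{(a)} $\kappa(\mu)\le m(L(\mu))\le2\kappa(\mu)+1$.

\textup{(b)} The least length of a word $W$ such that $L(\la)$ occurs in
$W\otimes L(\mu)$ is $\|\la-\mu\|$.
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be the standard basis of $\Z^n$. By Pieri's rule,
$V\otimes L(\mu)$ is multiplicity free and contains $L(\mu+\varepsilon_i)$ whenever
$\mu+\varepsilon_i$ is dominant. Any other summand has highest weight
$\mu-\varepsilon_i$ or $\mu$. Exactly $\kappa(\mu)$ of the weights $\mu+\varepsilon_i$
are dominant, and at most $\kappa(\mu)$ of the weights $\mu-\varepsilon_i$ are. This
gives (a).

If $L(\la)$ occurs in $W\otimes L(\mu)$, then $\la-\mu$ is a weight of $W$, so $W$ has
length at least $\|\la-\mu\|$. Conversely, let $\eta_i=\min(\la_i,\mu_i)$,
$p=\|\la-\eta\|$ and $q=\|\mu-\eta\|$. Pieri's rule gives
$L(\la)\subset V^{\otimes p}\otimes L(\eta)$ and
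$L(\mu)\subset V^{\otimes q}\otimes L(\eta)$. Hence
$L(\la)\subset V^{\otimes p}\otimes(V^*)^{\otimes q}\otimes L(\mu)$, and
$p+q=\|\la-\mu\|$.
\end{proof}

\section{Ultraproducts of finite dimensional bimodules}\label{smain}

\subsection{The bimodules $\uHom(\mu,\la)$}
Following \cite[Definition 4.13]{U2}, let $\uEnd(\la)$ be the union over $d$ of the
ultraproducts of the images of $U^{\le d}(\g_n)$ in $\End_\ck(L(\la^\nn))$. In other
words, $\uEnd(\la)$ is the image of the action map $U\to\uHom(\la,\la)$.

\begin{theorem}\label{tmain}
Let $\la^\nn,\mu^\nn$ be any sequences of dominant weights. Then $\uHom(\mu,\la)$ is
nonzero and has finite $K$-type if and only if
\begin{equation}\label{eqcond}
\kappa(\mu^\nn)\ \text{ and }\ \|\la^\nn-\mu^\nn\|\ \text{ are bounded.}
\end{equation}
In this case $\uHom(\mu,\la)$ is a simple Harish-Chandra bimodule. If moreover
$\mu^\nn=\la^\nn$, it is spherical and equal to $\uEnd(\la)$.
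\end{theorem}

\begin{proof}
Put $M=\uHom(\mu,\la)$, $L_n=L(\la^\nn)$ and $L'_n=L(\mu^\nn)$. A morphism $X\to M$ is
a sequence of $G_n$-maps $X_n\otimes L'_n\to L_n$. There are finitely many words of
each length, so by Lemma~\ref{lpieri}(b) we have $M\ne0$ exactly when
$\|\la^\nn-\mu^\nn\|$ is bounded. Assume this, and take any nonzero morphism
$f:X\to M$ with $X\in\cc_t$. For almost all $n$ the map $f_n:X_n\otimes L'_n\to L_n$ is
nonzero. As $L_n$ is simple, $f_n$ has an equivariant section $s_n$.

Suppose that $\kappa(\mu^\nn)$ is bounded, so that $m(L'_n)$ is bounded by
Lemma~\ref{lpieri}(a). Let $Y\in\cc_t$. Composition with $s_n$ is an injection
\begin{equation}\label{eqinj}
\Hom_{G_n}(Y_n\otimes L'_n,L_n)\hookrightarrow
\Hom_{G_n}(Y_n\otimes L'_n,X_n\otimes L'_n)
=\Hom_{G_n}(X_n^*\otimes Y_n,\End_\ck(L'_n)).
\end{equation}
Since $X^*\otimes Y$ is a summand of a finite sum of words, Lemma~\ref{lkey} bounds the
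dimension of the last space. So $M$ has finite $K$-type.

The same lemma gives a number $d$, independent of $n$, such that every element of the
last space lifts to $U^{\le d}(\g_n)$. Thus for any $g:Y\to M$ and almost all $n$ there
is a $G_n$-map
\[
h_n:Y_n\to X_n\otimes U^{\le d}(\g_n),\qquad y\mapsto\sum x_i\otimes u_i,
\]
with $s_ng_n(y\otimes v)=\sum x_i\otimes u_iv$ for all $v\in L'_n$. Applying $f_n$, we
get $g_n(y\otimes v)=\sum f_n(x_i\otimes u_iv)$. This says that $g$ is the composite
\[
Y\xrightarrow{\ h\ }X\otimes U\xrightarrow{\ f\otimes1\ }M\otimes U\longrightarrow M,
\]
where the last arrow is the right action. As $g$ was arbitrary, $X\otimes U\to M$ is
onto. Hence $M$ is finitely generated, and so it is a Harish-Chandra bimodule. As $f$
was arbitrary, $M$ is generated by each of its nonzero subobjects, so it is simple. If
$\mu^\nn=\la^\nn$, take $X=\one$ and $f_n=\mathrm{id}$ to see that $U\to M$ is onto.

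Conversely, suppose that $M$ has finite $K$-type. The map $L'_n\to X_n^*\otimes L_n$
adjoint to $f_n$ is injective for almost all $n$. It embeds
$\End_{G_n}(V\otimes L'_n)$ into
$\Hom_{G_n}(V\otimes L'_n,V\otimes X_n^*\otimes L_n)$. The ultraproduct of the latter
spaces is $\Hom(X\otimes V^*\otimes V,M)$, which is finite dimensional. So $m(L'_n)$ is
bounded, and then so is $\kappa(\mu^\nn)$.
\end{proof}

\begin{remark}
The bound on the degree is needed. In \cite{U2} the equality
$\uEnd(\la)=\uHom(\la,\la)$ is deduced from Lemma 3.4 there, which compares two
filtrations assuming only bounded multiplicities and an inclusion between them. As
stated, that lemma fails for the trivial modules $\ck$ with the $n$-th one placed in
filtration degree $n$. Lemma~\ref{lkey} rules out this behavior. It also supplies the
uniformity in $n$ needed for finite generation and for simplicity, the latter being
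asserted in \cite[Remark 4.20]{U2}.
\end{remark}

\subsection{Multiplicities}
We use the ring of symmetric functions \cite[Chapter I]{M}, with its standard elements
$h_i$, $e_i$, $s_{\la/\eta}$ and the form for which the $s_\la$ are orthonormal. The
Littlewood--Richardson coefficients are $c^\la_{\eta\omega}=(s_{\la/\eta},s_\omega)$.
For partitions $\la,\mu,\omega,\xi$ put
\[
B^{\la\mu}_{\omega\xi}=\sum_\eta c^\la_{\eta\omega}\,c^\mu_{\eta\xi}.
\]

\begin{lemma}[Brylinski \cite{B}]\label{lbryl}
Let $G=GL_n$ and let $\la,\mu,\nu,\bar\nu$ be partitions with $\ell(\la)\le n$ and
$\ell(\nu)+\max(\ell(\mu),\ell(\bar\nu))\le n$. Then the multiplicity
$A^{\la\mu}_{\nu\bar\nu}$ of $L(\nu,\bar\nu)$ in $L(\la)\otimes L(\mu)^*$ equals
$B^{\la\mu}_{\nu\bar\nu}$.
\end{lemma}

\begin{proof}
We compute $\dim\Hom_G(L(\nu)\otimes L(\bar\nu)^*,L(\la)\otimes L(\mu)^*)$ in two ways.
First decompose both modules. Then move the duals across instead, and use
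$\ell(\nu)+\ell(\mu)\le n$. This gives the first equality in
\[
\sum_{\omega,\xi}A^{\nu\bar\nu}_{\omega\xi}A^{\la\mu}_{\omega\xi}
=(s_\nu s_\mu,\,s_{\bar\nu}s_\la)
=(s_\nu\otimes s_\mu,\,\Delta s_{\bar\nu}\cdot\Delta s_\la)
=\sum_{\omega,\xi}B^{\nu\bar\nu}_{\omega\xi}B^{\la\mu}_{\omega\xi}.
\]
The other two hold because the coproduct
$\Delta s_\la=\sum c^\la_{\omega\eta}s_\omega\otimes s_\eta$ is a ring homomorphism
adjoint to the product \cite[I.5, Example 25]{M}.

Both $A^{\nu\bar\nu}_{\omega\xi}$ and $B^{\nu\bar\nu}_{\omega\xi}$ equal $1$ at
$(\omega,\xi)=(\nu,\bar\nu)$, and both vanish unless $\omega\subset\nu$ and
$\xi\subset\bar\nu$. For $B$ this is clear. For $A$, the value $1$ is the multiplicity
of the Cartan component. The vanishing holds because a highest weight in a tensor
product is the highest weight of either factor plus a weight of the other. By induction
on $|\nu|+|\bar\nu|$, the terms of the two sums with $(\omega,\xi)\ne(\nu,\bar\nu)$
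agree. So the remaining terms agree too.
\end{proof}

For $O_{2n+1}$ and $Sp_{2n}$ we quote, as \cite{U2} does, the classical
Newell--Littlewood rule \cite[2.1.2 and 2.1.3]{HTW}: if $\ell(\la)\le n$ and
$\ell(\mu)+\ell(\nu)\le n$, then
\begin{equation}\label{eqNL}
\dim\Hom_{G_n}(L(\nu)\otimes L(\mu),L(\la))
=\sum_{\omega,\xi}c^\nu_{\omega\xi}\,B^{\la\mu}_{\omega\xi}.
\end{equation}

We now turn to the weights of \cite{U2}. Fix $k,l\ge0$. Given partitions
$\alpha\in\Z^k$, $\beta\in\Z^l$ and $\gamma$, let $[\alpha,\beta,\gamma]$ be the
following diagram. Start with a rectangle with $k$ rows and $l$ columns. Extend its
$i$-th row by $\alpha_i$ boxes and its $j$-th column by $\beta_j$ boxes, and place
$\gamma$ with its corner box in position $(k+1,l+1)$. The \emph{gaps} of $\alpha$ are
the numbers $\alpha_1-\alpha_2,\dots,\alpha_{k-1}-\alpha_k,\alpha_k$, and likewise for
$\beta$.

\begin{definition}\label{dfamily}
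Fix partitions $\gamma,\delta$ and vectors $\mathbf a\in\Z^k$, $\mathbf b\in\Z^l$. Let
$\alpha^\nn\in\Z^k$ and $\beta^\nn\in\Z^l$ be partitions all of whose gaps tend to
infinity. Put
\[
\la^\nn=[\alpha^\nn,\beta^\nn,\gamma],\qquad
\mu^\nn=[\alpha^\nn+\mathbf a,\beta^\nn+\mathbf b,\delta],
\]
and assume that $n-\ell(\la^\nn)$ tends to infinity.
\end{definition}

Write $h_{\mathbf c}=\prod h_{c_i}$ and $e_{\mathbf d}=\prod e_{d_j}$, and set
\begin{equation}\label{eqN}
N_{\omega\xi}=\sum_{\mathbf c,\mathbf d,\theta}
(h_{\mathbf c}\,e_{\mathbf d}\,s_{\gamma/\theta},\,s_\omega)\,
(h_{\mathbf c+\mathbf a}\,e_{\mathbf d+\mathbf b}\,s_{\delta/\theta},\,s_\xi).
\end{equation}
The sum runs over partitions $\theta\subset\gamma\cap\delta$ and over
$\mathbf c\in\Z^k$, $\mathbf d\in\Z^l$ such that $\mathbf c$, $\mathbf d$,
$\mathbf c+\mathbf a$, $\mathbf d+\mathbf b$ are non-negative. It is finite for degree
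reasons. By the Littlewood--Richardson rule, the two factors in \eqref{eqN} are the
tableau counts $c_\omega(\mathbf c,\mathbf d,\gamma/\theta)$ and
$c_\xi(\mathbf c+\mathbf a,\mathbf d+\mathbf b,\delta/\theta)$ of
\cite[Definition 4.11]{U2}.

\begin{theorem}[Utiralova; Hu and Utiralova for $O$ and $Sp$]\label{tfamily}
Let $\la^\nn,\mu^\nn$ be as in Definition~\ref{dfamily}. Then $\uHom(\mu,\la)$ is a
simple Harish-Chandra bimodule of finite $K$-type, and
\begin{align*}
\dim\Hom(V_{(\nu,\bar\nu)},\uHom(\mu,\la))&=N_{\nu\bar\nu}&&\text{for }GL,\\
\dim\Hom(V_\nu,\uHom(\mu,\la))&=\sum_{\omega,\xi}c^\nu_{\omega\xi}N_{\omega\xi}
&&\text{for }O\text{ and }Sp.
\end{align*}
Moreover, $\uHom(\la,\la)=\uEnd(\la)$, and this bimodule is spherical.
\end{theorem}

\begin{proof}
We drop the superscript $(n)$. Below its first $k+\ell(\delta)$ rows, all rows of $\mu$
have length at most $l$. So
\[
\kappa(\mu)\le k+\ell(\delta)+l+1,\qquad
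\|\la-\mu\|\le\|\mathbf a\|+\|\mathbf b\|+|\gamma|+|\delta| ,
\]
and Theorem~\ref{tmain} gives everything except the two formulas.

Since $n-\ell(\mu)$ also tends to infinity, Lemma~\ref{lbryl} and \eqref{eqNL} apply
for almost all $n$. It remains to show that $B^{\la\mu}_{\omega\xi}=N_{\omega\xi}$ for
fixed $\omega,\xi$ and almost all $n$. Take $n$ such that all gaps of $\alpha$,
$\beta$, $\alpha+\mathbf a$, $\beta+\mathbf b$ exceed
$|\omega|+|\xi|+|\gamma|+|\delta|$. Only partitions $\eta\subset\la\cap\mu$ with
$|\la/\eta|=|\omega|$ and $|\mu/\eta|=|\xi|$ contribute to $B^{\la\mu}_{\omega\xi}$.
Because the gaps are large, these $\eta$ contain the rectangle, and they are exactly
the diagrams $[\alpha-\mathbf c,\beta-\mathbf d,\theta]$ of the right size with
$\mathbf c,\mathbf d,\theta$ as in \eqref{eqN}. For the same reason, $\la/\eta$
consists of rows of lengths $c_i$, columns of lengths $d_j$ and a copy of
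$\gamma/\theta$, and no two of these pieces share a row or a column. Hence
$s_{\la/\eta}=h_{\mathbf c}e_{\mathbf d}s_{\gamma/\theta}$. Likewise
$s_{\mu/\eta}=h_{\mathbf c+\mathbf a}e_{\mathbf d+\mathbf b}s_{\delta/\theta}$. Summing
over $\eta$ gives \eqref{eqN}.
\end{proof}

\begin{corollary}[Conjecture 4.19 of \cite{U2}]
Let $G=GL$. Suppose that the pairs $\la^\nn,\mu^\nn$ and $\bar\la^\nn,\bar\mu^\nn$ are
both as in Definition~\ref{dfamily}, and that the bipartitions
$(\la^\nn,\bar\la^\nn)$ and $(\mu^\nn,\bar\mu^\nn)$ define weights of $GL_n$. Then the
multiplicity of each $L(\nu,\bar\nu)$ in
$L(\la^\nn,\bar\la^\nn)\otimes L(\mu^\nn,\bar\mu^\nn)^*$ is constant for almost all
$n$. These modules define a simple Harish-Chandra bimodule of finite $K$-type.
\end{corollary}

\begin{proof}
Each of the two quantities in \eqref{eqcond} is at most the sum of its values on the
two pairs, so Theorem~\ref{tmain} applies.
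\end{proof}

\begin{remark}
A partition with Durfee square of side $d$ has $\kappa\le2d+1$. So Theorem~\ref{tmain}
also yields the bimodules outlined in \cite[Remark 6.8]{U2}. It applies as well to some
sequences with unbounded Durfee square, such as rectangles with both sides growing.
\end{remark}

\begin{remark}
In \cite[Lemma 4.17]{U2} the bimodules are labeled by the complex numbers
$\alpha_i=\prod_\cf\alpha_i^\nn$ and $\beta_j=\prod_\cf\beta_j^\nn$. These may be
prescribed arbitrarily, provided that together with $t$ they are algebraically
independent. To see this, put $u_0=\dim V$ and $u_{i+1}=\lfloor\log u_i\rfloor$ for
large $n$, and take $(\alpha^\nn,\beta^\nn)=(u_1,\dots,u_{k+l})$. Each $u_i$ tends to
infinity and outgrows every power of $u_{i+1}$. So Definition~\ref{dfamily} is
satisfied, and the $u_i$ are algebraically independent in $\prod_\cf\ck$. Now choose
the isomorphism $\prod_\cf\ck\simeq\C$ to send them to the prescribed values. The same
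choice works for bipartitions.
\end{remark}

\section{Spherical bimodules}\label{sspher}

For a character $\chi$ of the center of $U$, let $U_\chi=U/U\Ker\chi$. In
\cite[Section 6]{U2}, nonzero ideals are produced from powers of minors of the matrix
of generators. The characteristic identity gives them directly.

\begin{corollary}
Suppose that $\kappa(\la^\nn)$ is bounded, and let $\chi$ be the ultraproduct of the
central characters $\chi_n$ of $L(\la^\nn)$. Then the kernel of
$U_\chi\to\uEnd(\la)$ is a nonzero maximal two-sided ideal. In particular, $U_\chi$ is
not simple.
\end{corollary}

\begin{proof}
The kernel is maximal by Theorem~\ref{tmain}. For almost all $n$ the number
$m=m(L(\la^\nn))$ is constant. The matrices $p(\Omega)$ from the proof of
Lemma~\ref{lkey} then define a morphism $V^*\otimes V\to U^{\le m}$ that vanishes in
$\uEnd(\la)$. Suppose that it vanishes in $U_\chi$. Then its image lies in a finite sum
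$\sum_jU^{\le d}z_j$ with $z_j\in\Ker\chi$. So for almost all $n$ the entries of
$p(\Omega)$ lie in $U(\g_n)\Ker\chi_n$. By Kostant's theorem \cite{K}, the associated
graded of this ideal is generated by the homogeneous invariants of positive degree.
Hence $A^m=0$ for every nilpotent $A\in\g_n$. This is false once $\dim V>m$, because a
regular nilpotent element of $\g_n$ is a single Jordan block.
\end{proof}

\end{document}
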